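\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\CC}{\overline{\mathbb C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\BD}{\overline{BD}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$\par}

\begin{document}

\title[Area and dimension of Collet--Eckmann Julia sets]
{On area and dimension of Collet--Eckmann Julia sets:
a proof by filling holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational map satisfying the Collet--Eckmann condition,
with no parabolic cycles and with non-empty Fatou set. We give a short
proof that its Julia set has zero area and has Hausdorff dimension,
even upper box dimension, less than 2. No condition on the recurrence
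of critical points is imposed, and critical relations are allowed.

Everything is deduced from one inequality between areas of preimages.
The only tools are Koebe's distortion theorem, Montel's theorem and
the classical description of the Fatou set.
\end{abstract}

\maketitle

\section*{Introduction}

The Julia set $J$ of a hyperbolic rational map has Hausdorff dimension
$\HD(J)<2$. Without hyperbolicity, a nowhere dense Julia set can have
dimension 2 [Shi], and even positive area [BC].

Przytycki [P2] studied the Collet--Eckmann maps, for which expansion
is required only along critical orbits. Assuming that $J\ne\CC$ and
that there are no parabolic cycles, he proved that $J$ has zero area.
Under an additional slow recurrence condition of Tsujii he proved that
$\HD(J)<2$, which answered a question of Bishop and Lyubich. His
proofs pass through conformal measures, the invariant measures
constructed in [P1], and Pesin theory.

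Tsujii's condition was removed by Graczyk and Smirnov [GS1] for
polynomials, and by Przytycki and Rohde [PR] in general, with box
dimension in place of Hausdorff dimension. In [GS2] exponential growth
was weakened to a summability condition.

The simplest earlier proof known to us is that of [PR]. It starts from
the estimate of [DPU] on the average distance of an orbit from the
critical points. A count of overlapping ``shadows'' and a distortion
lemma for maps of bounded degree then give, along every orbit in $J$,
a positive density of times of bounded criticality. A form of
Ma\~n\'e's theorem [Ma] turns these times into scales at which $J$ has
a hole. Finally one bounds the dimension of mean porous sets, see [KR]
or [PR, Section 4].

Here we give a proof which needs none of these steps, and no conformal
or invariant measures. A backward orbit is followed only to its first
essential encounter with a critical point, and only total areas of
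preimages are estimated.

\head{Notation.} Throughout, $f:\CC\to\CC$ is rational of degree at
least 2, with Julia set $J$, Fatou set $F$ and critical set $\Crit$.
As in [P2], $\Crit'$ consists of those $c\in\Crit\cap J$ for which no
$f^n(c)$, $n\ge1$, is critical. We write $\Vol$ for area, $\BD$ for
upper box dimension, and $B(X,r)$ for the open $r$-neighbourhood of a
point or a set $X$.

\head{Theorem A.} Suppose that $J\ne\CC$, that $f$ has no parabolic
periodic points, and that for some $C>0$, $\lambda>1$
\[
|(f^n)'(f(c))|\ge C\lambda^n
\qquad\text{for all } c\in\Crit',\ n\ge1. \tag{0.1}
\]
Then $\Vol(J)=0$.

\head{Theorem B.} Under the same assumptions, $\HD(J)\le\BD(J)<2$.

\medskip
These are Theorems A and B of [P2], the second in the stronger form of
[PR, Corollary 1.2]. Our contribution is the proof.

After a M\"obius conjugacy we may assume that $\infty\in F$. From now
on distances, derivatives and areas are Euclidean. Since $J$ is a
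compact invariant subset of $\C$, this affects only the constant $C$
in (0.1).

Let $\Omega$ be the union of all attracting cycles (superattracting
ones included), Siegel discs and Herman rings. Call
$T:=F\setminus\Omega$ the {\it transient set}. For $\kappa\ge1$ and an
integer $N\ge0$ consider the measure
\[
\mu(E)=\mu_{\kappa,N}(E):=\sum_{n=0}^N\kappa^n\Vol(f^{-n}(E)).
\tag{0.2}
\]
Both theorems follow quickly from the next one.

\head{Theorem 0.1 (on comparison with holes).} Under the assumptions
of Theorem A there exist an open set $U\supset J$, a compact set
$Q\subset U\cap T$, and constants $K>0$, $\kappa_0>1$ such that
\[
\mu_{\kappa,N}(U)\le K\mu_{\kappa,N}(Q)
\qquad\text{for all } 1\le\kappa\le\kappa_0,\ N\ge0. \tag{0.3}
\]
Moreover all the sets $f^{-n}(U)$, $n\ge0$, lie in one bounded disc
$\Delta$.

\head{Remark.} Several ideas below are borrowed. Shrinking
neighbourhoods, and the splitting of preimages into regular and
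singular ones, are due to Przytycki [P1], [P2]; Proposition 1.2 is
modelled on [P2, (1.5)]. Pulling back a hole is the guiding idea of
[PR], where it is attributed to Lyubich. Recursive bounds for the
measure of preimages of small critical neighbourhoods are used for
interval maps in [BSS] and [BRSS]. Comparing a disc with a surrounding
annulus to get power decay is Widman's hole-filling trick [W]. That an
area estimate can improve itself to give dimension less than 2 is a
theme of [GS2], where it is expressed through Poincar\'e series. What
we add is that a single inequality for the measures (0.2), applied
once to annuli and once to discs in $T$, is enough for the whole
proof.

\head{Classical facts.} Besides Montel's theorem we use the following
two results.

{\it Koebe's distortion theorem} [Po, Theorem 1.3], in this form: if
$\psi:\D\to\C$ is univalent on the unit disc and $|a|,|b|\le t<1$, then
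\[
|\psi'(b)|\le16(1-t)^{-4}|\psi'(a)|. \tag{0.4}
\]

{\it Sullivan's theorem and the classification of periodic components}
[Mi, \S16]: every component of $F$ is mapped by an iterate onto a
periodic one, and a periodic component is a component of an immediate
attracting or parabolic basin, a Siegel disc, or a Herman ring.

\section{Areas of preimages. Proof of Theorem A.}

The assumptions of Theorem A are in force in the rest of the paper.

\head{Lemma 1.1.} Let $Y\subset F$ be compact.

(a) The set $\bigcup_{n\ge0}f^n(Y)$ avoids a neighbourhood of $J$.

(b) If $Q\subset T$ is compact, then $f^n(Y)\cap Q=\emptyset$ for all
large $n$.

(c) Every disc centred in $J$ contains a closed disc lying in $T$.

\head{Proof.} The set $Y$ meets finitely many components of $F$. Each
of the resulting compact pieces either converges uniformly to an
attracting cycle, or lands in a cycle of rotation domains and then
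stays in a compact part of that cycle. So there is a compact set
$Y'\subset\Omega$ every neighbourhood of which contains $f^n(Y)$ for
all large $n$. This gives (a) and (b).

The set $T$ is open, and $f^{-1}(T)\subset T$. It is non-empty,
because $f$ is injective on $\Omega$ but not on $F$. If $B$ is a disc
centred in $J$, then some $f^n(B)$ meets $T$ by Montel's theorem.
Hence $B$ meets $T$, which gives (c).\done

\medskip
Apply (a) to the union of $\Crit\cap F$ and a small closed
neighbourhood of $\infty$. We obtain $\delta>0$ and a bounded disc
$\Delta$ such that
\[
f^{-n}(B(J,\delta))\subset\Delta\setminus(\Crit\cap F)
\qquad\text{for all } n\ge0. \tag{1.1}
\]
Let $\nu\ge1$ be the product of the local degrees of $f$ at the points
of $\Crit\cap J$. None of these points is periodic, so an orbit visits
each at most once. Thus every iterate of $f$ has local degree at most
$\nu$ at every point of $J$. Finally put $V:=f(\Crit')$, which may be
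empty, and fix $\tau$ with
\[
\max(1/2,1/\lambda)<\tau<1.
\]

\head{Proposition 1.2.} There is a constant $A$, depending only on
$\nu$, with the following property. For every $x\in J$ and every
integer $S\ge1$ there is $r_0(x,S)\in(0,\delta/4)$ such that
\[
\begin{split}
\Vol\bigl(f^{-n}(B(x,r))\bigr)\le{}&
\frac{Ar^2}{\Vol(E)}\Vol\bigl(f^{-n}(E)\bigr)\\
&+\sum_{s=S}^{n}\Vol\bigl(f^{-(n-s)}(B(V,\tau^sr))\bigr)
\end{split}
\tag{1.2}
\]
for all $0<r\le r_0(x,S)$, all $n\ge0$, and all Borel sets
$E\subset B(x,2r)$ of positive area.

\head{Proof. Step 1. Shrinking neighbourhoods.} Increasing $S$ only
strengthens the assertion. So we may assume that for every
$c\in(\Crit\cap J)\setminus\Crit'$ one of the points
$f(c),\dots,f^S(c)$ is critical, and that
\[
32(4\nu)^5(s+2)^8C^{-1}\lambda^{-s}<\tau^s
\qquad\text{for all } s\ge S. \tag{1.3}
\]
Choose $r_0<\delta/4$ so small that
\[
f^j(c)\notin B(x,4r_0)\setminus\{x\}
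\qquad\text{for } c\in\Crit,\ 1\le j\le S. \tag{1.4}
\]
For $r\le r_0$ and $s\ge0$ put
\[
\rho_s:=\Bigl(3+\frac1{s+1}\Bigr)r,\qquad B_s:=B(x,\rho_s).
\]
Call a component $W$ of $f^{-s}(B_s)$ {\it regular} if $f^s|_W$ has no
critical value other than possibly $x$. In that case
$f^s:W\setminus f^{-s}(x)\to B_s\setminus\{x\}$ is a finite connected
covering of a punctured disc, so it is isomorphic to a power map.
Filling in the puncture, we get a conformal isomorphism
$\psi:\D\to W$ with
\[
f^s(\psi(\zeta))=p(\zeta):=x+\rho_s\zeta^k. \tag{1.5}
\]
Here $W\subset\C$ by (1.1). The exponent $k$ is the local degree of
$f^s$ at $\psi(0)\in J$. Hence $k\le\nu$, and $|p'|\le4\nu r$ on $\D$.

\head{Step 2. Regular preimages.} Let $W$ be a regular component of
$f^{-n}(B_n)$, and use (1.5) with $s=n$. The sets $p^{-1}(B(x,r))$ and
$p^{-1}(E)$ lie in the disc $|\zeta|\le(2/3)^{1/\nu}$. On this disc
the distortion of $\psi$ is bounded in terms of $\nu$, by (0.4). The
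first set has area at most $\pi$, and the second has area at least
$\Vol(E)/(4\nu r)^2$. Applying $\psi$ we obtain, with $A=A(\nu)$,
\[
\Vol\bigl(W\cap f^{-n}(B(x,r))\bigr)\le
\frac{Ar^2}{\Vol(E)}\Vol\bigl(W\cap f^{-n}(E)\bigr).
\]
The components are disjoint, so the total contribution of the regular
ones is bounded by the first term on the right of (1.2).

\head{Step 3. Singular preimages.} Suppose that $z\in f^{-n}(B(x,r))$
lies in no regular component of $f^{-n}(B_n)$. For $0\le s\le n$ let
$W_s$ be the component of $f^{-s}(B_s)$ containing $f^{n-s}(z)$, so
that $f(W_{s+1})\subset W_s$. As $W_0$ is regular and $W_n$ is not, we
can fix $s<n$ such that $W_s$ is regular and $W_{s+1}$ is not.

There is then $c\in W_{s+1}$ with $(f^{s+1})'(c)=0$ and
$f^{s+1}(c)\in B_{s+1}\setminus\{x\}$. Put $v:=f(c)\in W_s$. Since
$W_s$ is regular and $f^s(v)\ne x$, we have $(f^s)'(v)\ne0$. Hence $c$
is critical for $f$, while $f(c),\dots,f^s(c)$ are not. Now $c\in J$
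by (1.1), and $s\ge S$ by (1.4). By the choice of $S$ it follows that
$c\in\Crit'$, so $v\in V$.

Take $\psi$ from (1.5) for $W_s$, and write $v=\psi(a)$,
$f^{n-s}(z)=\psi(b)$. Both points are mapped by $f^s$ into $B_{s+1}$,
so
\[
|a|,|b|\le\Bigl(\frac{\rho_{s+1}}{\rho_s}\Bigr)^{1/\nu}
\le1-\frac1{4\nu(s+2)^2}.
\]
Differentiating (1.5) and using (0.1), we get
\[
|\psi'(a)|=\frac{|p'(a)|}{|(f^s)'(v)|}\le4\nu rC^{-1}\lambda^{-s}.
\]
Integrate $\psi'$ along the segment $[a,b]$. By (0.4) and (1.3),
\[
|f^{n-s}(z)-v|\le
2\cdot16\bigl(4\nu(s+2)^2\bigr)^4\cdot4\nu rC^{-1}\lambda^{-s}
<\tau^sr.
\]
Thus $z\in f^{-(n-s)}(B(V,\tau^sr))$ with $S\le s<n$, and (1.2)
follows.\done

\medskip
The condition (0.1) will not be used again.

\head{Proof of Theorem 0.1.} By (1.1), each $\mu=\mu_{\kappa,N}$ is
finite on $B(J,\delta)$. Multiply (1.2) by $\kappa^n$ and sum over
$0\le n\le N$. For $x,S,r,E$ as in Proposition 1.2 this gives
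\[
\mu(B(x,r))\le\frac{Ar^2}{\Vol(E)}\,\mu(E)+\Sigma(r), \tag{1.6}
\]
where $\Sigma(r):=\sum_{s\ge S}\kappa^s\mu(B(V,\tau^sr))$.

\head{Step 1. Annuli.} Take $E=B(x,r/\tau)\setminus B(x,r)$. The
coefficient of $\mu(E)$ in (1.6) is then the constant
$D:=A/(\pi(\tau^{-2}-1))$. Add $D\mu(B(x,r))$ to both sides and divide
by $D+1$. With $\theta:=D/(D+1)<1$ we obtain
\[
\mu(B(x,r))\le\theta\mu(B(x,r/\tau))+\Sigma(r). \tag{1.7}
\]

We now fix the constants. Choose $\beta>1$ with $\beta\theta<1$ and
$\beta\tau^{2/\nu}<1$, and put $\kappa_0:=\sqrt\beta$. Next choose $S$
so large that $\e:=\sum_{s\ge S}\beta^{-s/2}$ satisfies
\[
\beta\theta+\e\,\#V<1. \tag{1.8}
\]
Finally choose $R>0$ such that $R\le r_0(v,S)$ for all $v\in V$ and
the discs $B(v,R)$, $v\in V$, are pairwise disjoint.

Let $1\le\kappa\le\kappa_0$ and $N\ge0$ be arbitrary. Put
\[
h_j:=\mu(B(V,\tau^jR)),\qquad H:=\sup_{j\ge0}\beta^jh_j.
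\]
Only finitely many iterates occur in $\mu$, and their local degrees on
$J$ are at most $\nu$. So $h_j=O(\tau^{2j/\nu})$, with a constant
depending on $N$, and therefore $H<\infty$. By the definition of $H$,
\[
\Sigma(r)\le\sum_{s\ge S}\kappa^sh_{j+s}\le\e\beta^{-j}H
\qquad\text{for } r\le\tau^jR. \tag{1.9}
\]
For $j\ge1$, sum (1.7) with $r=\tau^jR$ over $x\in V$. This yields
\[
\beta^jh_j\le\beta^j\theta h_{j-1}+\e\,\#V\cdot H
\le(\beta\theta+\e\,\#V)H.
\]
By (1.8) the supremum defining $H$ must be attained at $j=0$. That is,
\[
H=\mu(B(V,R)). \tag{1.10}
\]

\head{Step 2. Holes.} For each $x\in J$ put $r_x:=\min(R,r_0(x,S))$,
so that $r_v=R$ for $v\in V$. By Lemma 1.1(c) choose a closed disc
$E_x\subset B(x,r_x)\cap T$, and put $A_x:=Ar_x^2/\Vol(E_x)$. By
(1.6), and (1.9) with $j=0$,
\[
\mu(B(x,r_x))\le A_x\mu(E_x)+\e H. \tag{1.11}
\]
Summing over $x\in V$ and using (1.10), we get
\[
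(1-\e\,\#V)H\le\sum_{v\in V}A_v\mu(E_v). \tag{1.12}
\]

\head{Conclusion.} Choose a finite set $X$, $V\subset X\subset J$,
such that $U:=\bigcup_{x\in X}B(x,r_x)$ contains $J$. Put
$Q:=\bigcup_{x\in X}E_x$. Summing (1.11) over $X$ and inserting (1.12)
gives (0.3) with
\[
K:=\sum_{x\in X}A_x+\frac{\e\,\#X}{1-\e\,\#V}\sum_{v\in V}A_v.
\]
None of $U,Q,K$ depends on $\kappa$ or $N$. The last assertion of the
theorem follows from (1.1).\done

\head{Proof of Theorem A.} Apply Lemma 1.1(b) to the compact set
$Y=Q\cup(\CC\setminus U)\subset F$. We obtain an integer $q\ge1$ with
\[
f^{-n}(Q)\subset U\setminus Q\qquad\text{for all } n\ge q. \tag{1.13}
\]
In particular an orbit visits $Q$ at most $q$ times, so
$\mu_{1,N}(Q)\le q\Vol(\Delta)$. Since $J\subset f^{-n}(U)$ for every
$n$, (0.3) gives
\[
(N+1)\Vol(J)\le\mu_{1,N}(U)\le Kq\Vol(\Delta)
\]
for every $N$. Hence $\Vol(J)=0$.\done

\section{Proof of Theorem B.}

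It remains to use the freedom to take $\kappa>1$ in (0.3).

\head{Lemma 2.1.} There exist $\kappa>1$ and $M>0$ such that
\[
\Vol(f^{-n}(U))\le M\kappa^{-n}\qquad\text{for all } n\ge0.
\]

\head{Proof.} Fix an integer $\ell\ge2K+1$, and then
$\kappa\in(1,\kappa_0]$ with $\kappa^{\ell q}\le2$. Let
$\mu=\mu_{\kappa,N}$. For $1\le i\le\ell$, separate the terms with
$n<iq$ in (0.2) and shift the index in the others. This gives
\[
\mu(Q)\le2\ell q\Vol(\Delta)+2\mu(f^{-iq}(Q)).
\]
By (1.13) the sets $f^{-iq}(Q)$, $1\le i\le\ell$, are pairwise
disjoint subsets of $U$. Summing over $i$ and applying (0.3), we get
\[
\ell\mu(Q)\le2\ell^2q\Vol(\Delta)+2\mu(U)
\le2\ell^2q\Vol(\Delta)+2K\mu(Q).
\]
As $\mu(Q)$ is finite, it follows that
$\mu(Q)\le2\ell^2q\Vol(\Delta)$. By (0.3) again, for every $N$,
\[
\kappa^N\Vol(f^{-N}(U))\le\mu(U)\le2K\ell^2q\Vol(\Delta)=:M.
\]
This proves the lemma.\done

\head{Proof of Theorem B.} Choose $\eta>0$ and $L>1$ such that
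$B(J,\eta)\subset U$ and $|f'|\le L$ on $B(J,\eta)$. Then
$\dist(f(z),J)\le L\dist(z,J)$ for $z\in B(J,\eta)$, and therefore
\[
B(J,\eta L^{-n})\subset f^{-n}(U)\qquad\text{for all } n\ge0.
\]
Put $\sigma:=\log\kappa/\log L>0$. Lemma 2.1 gives
$\Vol(B(J,r))=O(r^\sigma)$ as $r\to0$. So a maximal family of disjoint
discs of radius $r$ centred in $J$ has $O(r^{\sigma-2})$ members. The
concentric discs of radius $2r$ cover $J$. Hence
$\HD(J)\le\BD(J)\le2-\sigma<2$.\done

\begin{thebibliography}{BRSS}

\bibitem[BRSS]{BRSS} H. Bruin, J. Rivera-Letelier, W. Shen, S. van
Strien, Large derivatives, backward contraction and invariant
densities for interval maps, Invent. Math. 172 (2008), 509--533.

\bibitem[BSS]{BSS} H. Bruin, W. Shen, S. van Strien, Invariant
measures exist without a growth condition, Comm. Math. Phys. 241
(2003), 287--306.

\bibitem[BC]{BC} X. Buff, A. Ch\'eritat, Quadratic Julia sets with
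positive area, Ann. of Math. 176 (2012), 673--746.

\bibitem[DPU]{DPU} M. Denker, F. Przytycki, M. Urba\'nski, On the
transfer operator for rational functions on the Riemann sphere,
Ergodic Theory Dynam. Systems 16 (1996), 255--266.

\bibitem[GS1]{GS1} J. Graczyk, S. Smirnov, Collet, Eckmann and
H\"older, Invent. Math. 133 (1998), 69--96.

\bibitem[GS2]{GS2} J. Graczyk, S. Smirnov, Non-uniform hyperbolicity
in complex dynamics, Invent. Math. 175 (2009), 335--415;
arXiv:0810.2309.

\bibitem[KR]{KR} P. Koskela, S. Rohde, Hausdorff dimension and mean
porosity, Math. Ann. 309 (1997), 593--609.

\bibitem[Ma]{Ma} R. Ma\~n\'e, On a theorem of Fatou, Bol. Soc. Brasil.
Mat. 24 (1993), 1--11.

\bibitem[Mi]{Mi} J. Milnor, Dynamics in One Complex Variable, 3rd ed.,
Princeton University Press, 2006.

\bibitem[Po]{Po} Ch. Pommerenke, Boundary Behaviour of Conformal Maps,
Springer, 1992.

\bibitem[P1]{P1} F. Przytycki, Iterations of holomorphic
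Collet--Eckmann maps: conformal and invariant measures. Appendix: On
non-renormalizable quadratic polynomials, Trans. Amer. Math. Soc. 350
(1998), 717--742.

\bibitem[P2]{P2} F. Przytycki, On measure and Hausdorff dimension of
Julia sets for holomorphic Collet--Eckmann maps, arXiv:math/9509221
(1995).

\bibitem[PR]{PR} F. Przytycki, S. Rohde, Porosity of Collet--Eckmann
Julia sets, Fund. Math. 155 (1998), 189--199; arXiv:math/9604234.

\bibitem[Shi]{Shi} M. Shishikura, The Hausdorff dimension of the
boundary of the Mandelbrot set and Julia sets, Ann. of Math. 147
(1998), 225--267.

\bibitem[W]{W} K.-O. Widman, H\"older continuity of solutions of
elliptic systems, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
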